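\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\tV}{\widetilde V}
\newcommand{\tC}{\widetilde C}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\title{Minimax rates for the interaction function of a\\
McKean--Vlasov SDE observed at a single time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We estimate the interaction function of a mean-field particle system from the
positions of $N$ particles at one large time, assuming that this function has
Gaussian tails. Amorino, Belomestny, Pilipauskait\.e, Podolskij and Zhou obtained
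a polynomial rate with exponent below $1/20$ and, for non-smooth confinement, the
lower bound $N^{-1/4}$. Under their hypotheses we improve the exponent by a factor
of more than $5/2$. For confinement potentials with a singularity at the origin we
close the gap: we determine the minimax rate up to constants, and find that
neither earlier bound is sharp. This second result needs no source condition and
allows the Fourier transform of the invariant density to have real zeros.
\end{abstract}

\section{Introduction}

Diffusions with mean-field interaction go back to McKean \cite{McK}, and their
behaviour for many particles and long times is well understood under convexity
\cite{Mal,CMV}. The nonparametric theory is younger. Most of it uses observations
spread over time, either of the particles \cite{DMH,YCY,BPZ,APP} or of their
limiting density \cite{NPR}. Much less is known when the system is seen only once.

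We consider the particle system
\begin{equation}\label{eq:model}
dX^{i}_t=-V'(X^{i}_t)\,dt-\frac1{2N}\sum_{j=1}^N W'(X^{i}_t-X^{j}_t)\,dt+dB^i_t,
\qquad 1\le i\le N,
\end{equation}
driven by independent Brownian motions and started from an independent i.i.d.\
sample with law $\mu_0$. The confinement potential is $V(x)=\alpha x^2/2+\tV(x)$,
with $\tV$ known and $\alpha$ unknown. The task is to estimate $W'$ in $L^2(\R)$
from $X^1_T,\dots,X^N_T$ as $N,T\to\infty$.

Belomestny, Pilipauskait\.e and Podolskij \cite{BPP} reduced a problem of this
kind to deconvolution and found logarithmic rates for polynomial tails. The work
closest to ours is that of Amorino, Belomestny, Pilipauskait\.e, Podolskij and
Zhou \cite{A}. For $W'$ with tails of order $e^{-px^2}$, and under a source
condition, their main theorem gives a polynomial rate, whose exponent is always
below $1/20$. For non-smooth $\tV$ they also prove the lower bound $N^{-1/4}$ in
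an i.i.d.\ model. To our knowledge these are still the best bounds for the
problem. The recent minimax theory of \cite{BM} also uses a single time, but
concerns a drift that depends pointwise on the density, so that no convolution
occurs.

We improve both bounds. Theorem \ref{th:general} works under the hypotheses of
\cite{A} and multiplies their exponent by more than $5/2$. For quadratic
confinement the new exponent exceeds $1/8$. Theorems \ref{th:sharp} and
\ref{th:lower} settle the non-smooth case. If $\tV$ is bounded, $\tV^{(J+1)}$
jumps at the origin and $W'$ has Sobolev smoothness $s>1$, the minimax rate is
\begin{equation}\label{eq:rate}
\bigl(N\sqrt{\log N}\bigr)^{-\theta_*},\qquad
\frac1{\theta_*}=2+\frac{2\beta+3}{s}+\frac\alpha p,\qquad \beta=J+2,
\end{equation}
once $T$ exceeds a multiple of $\log N$. Both bounds hold for the particle system
itself.

There are two main ingredients. The first is a bound on relative entropy, which
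shows that local averages of the particles are as accurate as those of an
independent sample, even far out in the tails. The second is a stability estimate
for deconvolution which, at high frequencies, uses the data only on the interval
where $W'$ is to be recovered. A global Fourier inversion also needs data further
out, where there are almost no particles.

Section \ref{s:model} contains the assumptions and the probabilistic results.
Section \ref{s:main} presents the estimator and the rates, which are proved in
Section \ref{s:proofs}. Section \ref{s:fourier} studies the Fourier transform of
the invariant density, and Section \ref{s:tech} supplies the remaining proofs.

\subsubsection*{Notation}
We write $\|\cdot\|$ for the norm of $L^2(\R)$, $\F f(z)=\int e^{izx}f(x)\,dx$
and $\mathcal L_a=\R+ia$. Integrals over frequencies are normalised so that $\F$
is an isometry. We set
\[
\|f\|_{H^s}=\|(1+\xi^2)^{s/2}\F f\|,\qquad
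\|f\|_{(a)}=\|e^{-ax}f\|=\|\F f\|_{L^2(\mathcal L_a)}.
\]
For odd $f$ we have $\|f\|_{(a)}^2=\int f^2\cosh(2ax)\,dx\ge\|f\|^2$. Relative
entropy is $\KL$, and the Wasserstein distance of order one is $d_1$. The positive
constants $c$, and those implicit in $\lesssim$ and $\asymp$, may change at each
occurrence. They depend only on $\tV$, on the kernel and on the parameters of the
assumptions in force, so all bounds are uniform in $(\alpha,W,\mu_0)$.

\section{Model and assumptions}\label{s:model}

Fix an even $\tV\in C^2(\R)$ with $\tV(0)=0$ and $\tV''$ bounded, and an interval
$A=[\alpha_-,\alpha_+]\subset(0,\infty)$ with $\alpha_-+\inf\tV''>0$. As in
\cite{A}, put
\[
C_V=\alpha+\inf\tV'',\qquad \tC=\alpha+\|\tV''\|_\infty .
\]
Fix also $\lambda,p,L>0$ and $s\ge1$, and define
\[
\K_s=\bigl\{f\text{ odd}:\ \|f\|_{H^s}\le L,\quad
\|f\|_{L^2(|x|>r)}\le Le^{-pr^2}\text{ for all }r\ge0\bigr\}.
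\]

\begin{assumption}\label{as:model}
We have $\alpha\in A$ and $\int x^2\,d\mu_0\le L$. The potential $W\in C^2(\R)$
is even, and
\[
W'\in\K_s,\qquad \|W'\|_\infty\le L,\qquad\|W''\|_\infty\le L,\qquad
C_V+\inf W''\ge\lambda .
\]
\end{assumption}

\paragraph{Discussion}
\begin{itemize}
\item[(i)] This is a uniform version of Assumption 1 of \cite{A} and of the tail
condition in their Corollary 1, on which the proof of their main theorem relies.
They need $p>C_V$ and exponential moments of $\mu_0$. We allow every $p>0$ and use
two moments. The condition $W'\in H^1$ follows from their source condition; see
Section \ref{s:pfgeneral}.
\item[(ii)] Summing over unit intervals gives, for $f\in2\K_s$, fixed $a\ge0$ and
all $r\ge0$,
\begin{equation}\label{eq:tails}
\|e^{a|x|}f\|_{L^2(|x|>r)}\lesssim e^{ar-pr^2},\qquad
\|f\|_{L^1(|x|>r)}\lesssim e^{-pr^2}.
\end{equation}
We normalise $W$ to vanish at infinity, so that $|W(x)|\lesssim e^{-px^2}$.
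\end{itemize}

\subsection{Probabilistic Results}
The mean-field limit of \eqref{eq:model} has a unique invariant law $\Pi$; see
\cite{CMV} and \cite[Section 2.1]{A}. Its density solves
\begin{equation}\label{eq:pi}
\pi=Z_\pi^{-1}\exp(-2V-W\star\pi),
\end{equation}
and is even by uniqueness. Since $W$ is bounded and $C_V\le V''\le\tC$, we have
$\pi\asymp e^{-2V}$ and $C_Vx^2\le2V(x)\le\tC x^2$. Moreover, for $r\ge1$,
\begin{equation}\label{eq:mills}
\int_0^re^{2V}\lesssim \frac{e^{2V(r)}}r,\qquad
\int_r^\infty e^{-2V}\asymp \frac{e^{-2V(r)}}r .
\end{equation}

Let $P_{N,T}$ be the joint law of the observations and $\Pi_{N,T}$ their empirical
measure. The effective sample size is
\[
n=(N^{-1}+e^{-2\lambda T})^{-1}.
\]
It is at least the quantity $N_T=(N^{-1}+e^{-\lambda T})^{-1}$ used in \cite{A}.
All statements below are for $n$ larger than a constant. In particular $T\ge1$.

\begin{proposition}\label{pr:entropy}
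Under Assumption \ref{as:model},
\[
\E\,d_1^2(\Pi_{N,T},\Pi)\lesssim1/n,\qquad
\KL(P_{N,T}\,|\,\Pi^{\otimes N})\lesssim N/n .
\]
\end{proposition}

Estimates of this type are known; see Malrieu \cite{Mal} and, for the method of
coupling by change of measure, Huang \cite{Hua}. We prove the version we need in
Section \ref{s:tech}, together with the following consequence. Its merit is that
no derivative of $\phi$ appears.

\begin{lemma}\label{l:var}
Under Assumption \ref{as:model}, every bounded measurable $\phi$ satisfies
\[
\E\bigl[1\wedge|\Pi_{N,T}(\phi)-\Pi(\phi)|^2\bigr]
\lesssim\frac{\Pi(\phi^2)+\|\phi\|_\infty}{n}.
\]
\end{lemma}

On a fixed time horizon, concentration was transferred from independent to
interacting particles by a change of measure in \cite{DMH}.

\section{Statistical Framework and Main Results}\label{s:main}

\subsection{The Estimation Procedure}
The estimator uses a radius $U$, a bandwidth $b$ and a penalty $\varrho\ge0$.
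These are explicit functions of $n$ and of a trial value $\alpha_0\in A$, given in
Section \ref{s:rates} together with a smoothness index $\sigma\ge1$. Choose
$K\in C_c^\infty(-1,1)$ with $\int K=1$ and $\int x^jK=0$ for
$1\le j\le\lceil\sigma\rceil$, and let $K_b=b^{-1}K(\cdot/b)$.

\begin{enumerate}
\item We select $\alpha_0$ by counting distant particles. Let
$A_n=A\cap(\alpha_-+\mathbb Z/\log n)$, and let $r$ be the smallest value of $U$
over $A_n$. Take for $\alpha_0$ the point of $A_n$ nearest to
\begin{equation}\label{eq:pilot}
-r^{-2}\Bigl(\log\bigl(r\,\Pi_{N,T}(|x|>r)\bigr)+2\tV(r)\Bigr).
\end{equation}
Ties and an empty count are resolved by any fixed rule. Put
$V_0(x)=\alpha_0x^2/2+\tV(x)$.

\item We estimate $G=e^{2V_0}\pi$ by
\[
G_{N,T}(x)=\frac1N\sum_{i=1}^NK_b(x-X^i_T)\,e^{2V_0(X^i_T)} .
\]
The factor $e^{2V_0}$ removes the singularities that $\pi$ inherits from $\tV$.

\item By \eqref{eq:pi},
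\[
\Psi(x):=-G'(x)/G(x)=2(\alpha-\alpha_0)x+W'\star\pi(x).
\]
Let $\Psi_{N,T}$ be the projection of $-G_{N,T}'/G_{N,T}$ onto $[-L-1,L+1]$, with
value $0$ where $G_{N,T}=0$.

\item Define the weight
\[
w(x)=\min\bigl(1,e^{2V_0(U)-2V_0(x)}\bigr)\,1_{\{|x|\le2U\}} .
\]
The estimator $(\alpha_{N,T},W'_{N,T})$ minimises
\begin{equation}\label{eq:contrast}
\bigl\|w\,\bigl(\Psi_{N,T}-2(\alpha'-\alpha_0)x-f\star\Pi_{N,T}\bigr)\bigr\|^2
+\varrho^2\|f\|_{(\bar a)}^2
\end{equation}
over $(\alpha',f)\in A\times\K_s$. Here $\bar a$ comes from Assumption
\ref{as:source} below, and is irrelevant if $\varrho=0$.
\end{enumerate}

The set $\K_s$ is convex, and compact for $\|\cdot\|_{(\bar a)}$ by Rellich's
theorem and \eqref{eq:tails}. Hence \eqref{eq:contrast} is a convex problem with a
measurable minimiser.

\begin{remark}
The route through the logarithmic derivative of $\pi$ is that of \cite{BPP,A}.
The weighting and the last step are different. The regulariser in the proof of
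\cite[Theorem 7]{A} is built from the unknown $\F\pi$, whereas
\eqref{eq:contrast} involves only the data and the constants of the class.
\end{remark}

\subsection{Main Results: Convergence Rates}\label{s:rates}
Both of our choices of tuning parameters satisfy, uniformly in $\alpha_0\in A$,
\begin{equation}\label{eq:tuning}
U\asymp\sqrt{\log n},\qquad \log(1/b)\asymp\log n,\qquad
e^{2V_0(U)}\lesssim U\,n\,b^{2\sigma+3}.
\end{equation}

\begin{proposition}\label{pr:psi}
Suppose that Assumption \ref{as:model} and \eqref{eq:tuning} hold and that
$\|W'\star\pi\|_{H^\sigma}\lesssim1$. If Steps 2 and 3 use a deterministic
$\alpha_0$ with $|\alpha_0-\alpha|\lesssim1/\log n$, then
\[
\E\|w\,(\Psi_{N,T}-\Psi)\|^2\lesssim b^{2\sigma}.
\]
\end{proposition}

We first adopt the source condition of \cite[Assumption 2]{A}.

\begin{assumption}\label{as:source}
For an integer $m\ge2$, $\tV\in C^m(\R)$ has bounded derivatives of orders
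$2,\dots,m$. For some $\bar a\ge0$ we have
$\|\F(W')/\F\pi\|_{L^2(\mathcal L_{\pm\bar a})}\le L$.
\end{assumption}

Put $q=\min(p,C_V)$ and define $\theta$ by
\begin{equation}\label{eq:theta}
\frac1\theta=4+\frac3m+\tC\bigl(p^{-1/2}+q^{-1/2}\bigr)^2 .
\end{equation}
With $q$ and $\theta$ evaluated at $\alpha_0$ in place of $\alpha$, choose
\begin{equation}\label{eq:tune1}
\delta=n^{-\theta},\quad \sigma=2m,\quad b=\delta^{1/m},\quad \varrho=\delta,
\quad U=(p^{-1/2}+q^{-1/2})\sqrt{\log(1/\delta)} .
\end{equation}
Then $e^{2V_0(U)}\le n\delta^{4+3/m}=nb^{2\sigma+3}$, so \eqref{eq:tuning} holds.

\begin{theorem}\label{th:general}
Under Assumptions \ref{as:model} (with $s=1$) and \ref{as:source}, the estimator
tuned by \eqref{eq:tune1} satisfies
\[
\bigl(\E\|W'_{N,T}-W'\|^2\bigr)^{1/2}\le e^{c\sqrt{\log n}}\,n^{-\theta}.
\]
\end{theorem}

\begin{remark}\label{r:compare}
Let $p>C_V$ and $\rho=\tC/C_V\ge1$. Up to a subpolynomial factor, the rate in
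\cite[Theorem 7]{A} is $N_T^{-\gamma/2}$, where
\[
\frac2\gamma>\Bigl(4+\frac8m\Bigr)(1+4\rho)
\ge\frac52\Bigl(4+\frac3m+4\rho\Bigr)>\frac52\cdot\frac1\theta .
\]
Thus $\gamma/2<1/20$, and $\theta>\frac52\cdot\frac\gamma2$ in every model covered
by that theorem. If $\tV=0$, then $m$ is arbitrary and $\theta$ approaches
$(4+(1+\sqrt{\alpha/p})^2)^{-1}\in(1/8,1/5)$. We do not claim that $\theta$ is
optimal, and the minimax rate for $\tV=0$ remains open.
\end{remark}

We now drop the source condition and turn to the non-smooth case.

\begin{assumption}\label{as:poly}
For some $\beta>0$ and $M\ge2$ we have $M^{-1}\le|\xi|^\beta|\F\pi(\xi)|\le M$ for
all real $\xi$ with $|\xi|\ge M$.
\end{assumption}

Nothing is required on $(-M,M)$. Proposition \ref{pr:kink} shows that Assumption
\ref{as:poly} holds with $\beta=J+2$, for all admissible $\alpha$ and $W$, under
the following condition on the known function $\tV$. It is modelled on
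\cite[Example 2]{A}.

\begin{assumption}\label{as:kink}
For some $J\ge2$, $\tV\in C^J(\R)\cap C^\infty(\R\setminus\{0\})$. Each derivative
of order at least two is bounded on $\R\setminus\{0\}$, and
$\tV^{(J+1)}(0+)\ne\tV^{(J+1)}(0-)$.
\end{assumption}

Let $U=U(\alpha_0)>0$ be the unique solution of
\begin{equation}\label{eq:U}
\Bigl(2+\frac{2\beta+3}s\Bigr)pU^2+2V_0(U)=\log\bigl(n\sqrt{\log n}\bigr),
\end{equation}
and choose
\begin{equation}\label{eq:tune2}
\delta=e^{-pU^2},\qquad\sigma=s+\beta,\qquad b=\delta^{1/s},\qquad\varrho=0 .
\end{equation}
Then $e^{2V_0(U)}=n\sqrt{\log n}\,b^{2\sigma+3}$, so \eqref{eq:tuning} holds again.
Let $\delta_n$ be the value of $\delta$ at $\alpha_0=\alpha$. If $\tV$ is bounded,
then $\delta_n\asymp(n\sqrt{\log n})^{-\theta_*}$ with $\theta_*$ as in
\eqref{eq:rate}.

\begin{theorem}\label{th:sharp}
Under Assumptions \ref{as:model} and \ref{as:poly}, the estimator tuned by
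\eqref{eq:U} and \eqref{eq:tune2} satisfies
\[
\bigl(\E\|W'_{N,T}-W'\|^2\bigr)^{1/2}\lesssim\delta_n .
\]
In particular this holds with $\beta=J+2$ under Assumptions \ref{as:model} and
\ref{as:kink}.
\end{theorem}

\begin{remark}
In \eqref{eq:rate}, the term $2+(2\beta+3)/s$ is the usual one for an inverse
problem of degree $\beta+1$. The term $\alpha/p$ reflects the scarcity of
particles at the distance where the tail of $W'$ has size $\delta_n$. The effect
of inhomogeneous noise on linear inverse problems with a known operator was
studied by Pensky \cite{Pen}.
\end{remark}

\subsection{A Lower Bound}
The rate $\delta_n$ cannot be improved, even if $\alpha$ and $\mu_0$ are known.

\begin{theorem}\label{th:lower}
Let Assumption \ref{as:kink} hold, $\beta=J+2$ and $s>1$. Fix $\alpha\in A$ with
$C_V>\lambda$ and $\mu_0$ with $\int x^2d\mu_0\le L$. There is $c_0>0$ such that,
for all large $N$ and all $T\ge(\log N)/(2\lambda)$,
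\[
\inf_{\widehat f}\ \sup_W\ P_{N,T}\bigl(\|\widehat f-W'\|\ge c_0\delta_n\bigr)
\ge\frac12 .
\]
Here $\widehat f$ ranges over all estimators and $W$ over the potentials
satisfying Assumption \ref{as:model}. The same holds, with $n=N$, for $N$
independent observations from $\pi$.
\end{theorem}

\begin{remark}\label{r:class}
The lower bound $N^{-1/4}$ of \cite[Theorem 8]{A} concerns a class
$\mathcal A_{r,p,J}$ on which $|\F\pi|\asymp1\wedge|\xi|^{-J-2}$ and the source
condition holds with $\bar a=0$. This is the case $s=\beta=J+2$. To make the class
uniform, we keep $C_V+\inf W''$ away from zero and read its tail condition as a
bound at every radius, since a $\limsup$ does not restrict compactly supported
perturbations. Theorem \ref{th:sharp} then applies to the whole class. For bounded
$\tV$ it gives
\[
\frac1{\theta_*}=4+\frac3{J+2}+\frac\alpha p .
\]
Under Assumption \ref{as:kink} the matching lower bound holds inside the class,
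provided some $W_0$ as in Section \ref{s:pflower} satisfies its defining
inequalities with strictly better constants. So $N^{-1/4}$ is not attainable.
For example, take $\tV(x)=\epsilon|x|^3e^{-x^2}$ with small $\epsilon>0$,
$p=\alpha$ and $s=\beta=4$. The upper bound of \cite{A} has exponent below $1/40$,
and the minimax exponent is $4/23$.
\end{remark}

\section{Proof of the Main Results}\label{s:proofs}

\subsection{Proof of Proposition \ref{pr:psi}}
We have $G=Z_\pi^{-1}\exp(-(\alpha-\alpha_0)x^2-W\star\pi)$ and
$|\alpha-\alpha_0|U^2\lesssim1$. Hence $G\asymp1$ and $|\Psi|\le L+1$ on
$[-3U,3U]$. Distinguishing whether or not $|G_{N,T}-G|\le G/2$, we obtain on
$[-2U,2U]$
\begin{equation}\label{eq:split}
|\Psi_{N,T}-\Psi|\lesssim1\wedge\bigl(|G_{N,T}-G|+|G'_{N,T}-G'|\bigr)
\le\sum_{j=0}^1\bigl(|K_b\star G^{(j)}-G^{(j)}|+1\wedge|S_j|\bigr),
\end{equation}
where $S_j(x)=(\Pi_{N,T}-\Pi)(\phi_{j,x})$ and
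$\phi_{j,x}(y)=(K_b)^{(j)}(x-y)e^{2V_0(y)}$.

\emph{Bias.} Take $\chi\in C_c^\infty(\R)$ equal to one on $[-3,3]$, and put
\[
g(x)=e^{-(\alpha-\alpha_0)x^2}\chi(x/U),\qquad v=e^{-W\star\pi}-1 .
\]
In the bias terms we may replace $G$ by $\bar G=Z_\pi^{-1}(g+gv)$. The function
$g(U\cdot)$ has fixed support and is bounded in every $C^k$. So $g$ is bounded in
every $C^k$, and $g'$ in every $H^k$. Also
$\|W\star\pi\|_{H^{\sigma+1}}\lesssim1$ and $H^{\sigma+1}$ is a Banach algebra, so
$\|v\|_{H^{\sigma+1}}\lesssim1$. It follows that
$\|\bar G'\|_{H^\sigma}\lesssim1$. Since $|1-\F K(\xi)|\lesssim|\xi|^\sigma$ and
$\sigma\ge1$, for $j=0,1$ we get
\[
\|K_b\star\bar G^{(j)}-\bar G^{(j)}\|\lesssim
b^\sigma\bigl\||\xi|^{\sigma+j-1}\F(\bar G')\bigr\|\lesssim b^\sigma .
\]

\emph{Stochastic error.} As $bU\le1$, on the support of $\phi_{j,x}$ we have
$e^{2V_0(y)}\asymp e^{2V_0(x)}\asymp1/\pi(y)$. Therefore
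$\Pi(\phi_{j,x}^2)+\|\phi_{j,x}\|_\infty\lesssim b^{-3}e^{2V_0(x)}$. Lemma
\ref{l:var}, the bounds \eqref{eq:mills} for $V_0$, and \eqref{eq:tuning} yield
\[
\int w^2\,\E[1\wedge S_j^2]\lesssim\frac1{nb^3}
\Bigl(\int_0^Ue^{2V_0}+e^{4V_0(U)}\int_U^\infty e^{-2V_0}\Bigr)
\lesssim\frac{e^{2V_0(U)}}{Unb^3}\lesssim b^{2\sigma}.
\]
Insert both bounds into \eqref{eq:split}. \qed

\subsection{Two Reductions}\label{s:red}
\emph{We may take $\alpha_0$ deterministic.} Apply Lemma \ref{l:var} to
$\phi=1_{\{|x|>r\}}/\Pi(|x|>r)$. By \eqref{eq:mills}, the event
$\{|\Pi_{N,T}(\phi)-1|\le1/2\}$ fails with probability $\lesssim re^{2V(r)}/n$.
Compute $U,b,\delta$ at a point of $A_n$ within $1/\log n$ of $\alpha$. Since
$r\le U$, \eqref{eq:tuning} bounds this probability by
$cU^2b^{2\sigma+3}\lesssim\delta^2$. The loss never exceeds $2L$, so the failure
contributes $O(\delta^2)$ to the squared risk.

On the event itself, \eqref{eq:pilot} equals $\alpha+O(r^{-2})$. Thus $\alpha_0$
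lies in a deterministic set of $O(1)$ grid points, all within $O(1/\log n)$ of
$\alpha$. The squared loss is at most the sum of the squared losses for these
points. Finally, changing $\alpha_0$ by $O(1/\log n)$ changes $\log\delta$ by
$O(1)$. For \eqref{eq:tune1} this holds because $\theta$ is Lipschitz in
$\alpha_0$. For \eqref{eq:tune2}, the left side of \eqref{eq:U} changes by $O(1)$
and has slope at least $2p$ as a function of $U^2$.

From now on $\alpha_0$ is deterministic and
$|\alpha_0-\alpha|\lesssim1/\log n$.

\medskip
\emph{The basic inequality.} Put
\begin{gather*}
h=W'_{N,T}-W'\in2\K_s,\qquad\kappa=2(\alpha_{N,T}-\alpha),\qquad
D(x)=\kappa x+h\star\pi(x),\\
\eta=\|w(\Psi_{N,T}-\Psi)\|+L\,d_1(\Pi_{N,T},\Pi).
\end{gather*}
For $f\in\K_s$ we have $\|f(\cdot-y)-f(\cdot-y')\|\le L|y-y'|$, and so
$\|f\star(\Pi_{N,T}-\Pi)\|\le L\,d_1(\Pi_{N,T},\Pi)$. The first norm in
\eqref{eq:contrast} is therefore at most $\eta$ at $(\alpha,W')$, and at least
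$\|wD\|-\eta$ at the minimiser. Comparing the two values of \eqref{eq:contrast}
gives
\begin{equation}\label{eq:basic}
\tfrac12\|wD\|^2+\varrho^2\|h\|_{(\bar a)}^2
\le2\eta^2+2\varrho^2|\langle W',h\rangle_{(\bar a)}| .
\end{equation}
By \eqref{eq:tuning}, $1/n\lesssim b^{2\sigma}$. Propositions \ref{pr:entropy} and
\ref{pr:psi} thus show that
\begin{equation}\label{eq:eta}
\E\eta^2\lesssim b^{2\sigma}\qquad\text{whenever }
\|W'\star\pi\|_{H^\sigma}\lesssim1 .
\end{equation}

\subsection{Proof of Theorem \ref{th:general}}\label{s:pfgeneral}
Let $\Lambda$ denote quantities of the form $e^{c\sqrt{\log n}}$.

\emph{Step 1: smoothness.} Differentiate $\pi'=-(2V'+W'\star\pi)\pi$ and use
$\|W'\star\pi^{(j)}\|_\infty\le L\|\pi^{(j)}\|_{L^1}$. By induction,
$|\pi^{(j)}(x)|\lesssim(1+|x|)^j\pi(x)$ for $j\le m$, as in \cite[Lemma 1]{A}.
Hence $|\F\pi(z)|\lesssim(1+|z|)^{-m}$ on $\mathcal L_{\pm\bar a}$. Since
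\[
\F(W'\star\pi)=\frac{\F(W')}{\F\pi}\,(\F\pi)^2,
\]
both functions $e^{\pm\bar ax}(W'\star\pi)$ are bounded in $H^{2m}$. Adding them
and dividing by $2\cosh(\bar ax)$, we find $\|W'\star\pi\|_{H^{2m}}\lesssim1$.
With one factor $\F\pi$, the same argument shows that the source condition implies
$W'\in H^m$. By \eqref{eq:eta}, $\E\eta^2\lesssim\delta^4$.

\emph{Step 2: the tail of $h\star\pi$ in terms of $\|h\|$.} Let
$t=\sqrt{\log(1/\delta)}$, $R=t/\sqrt p$ and $\zeta=2t\sqrt q$. Then
\[
e^{-pR^2}=\delta,\qquad\zeta\le2pR,\qquad e^{-\zeta(U-R)}=\delta^2 .
\]
Because $q\le C_V+O(1/\log n)$, for all real $y$ we have
\[
\pi(y)\lesssim e^{-C_Vy^2}\le e^{\zeta^2/(4C_V)-\zeta y}
\lesssim\delta^{-1}e^{-\zeta y}.
\]
Consequently
\[
|h\star\pi(x)|\lesssim\delta\,e^{-\zeta(x-U)}\int|h(y)|e^{\zeta(y-R)}\,dy .
\]
The integral over $y\le R$ is at most $\|h\|$. The integral over $y>R$ is at most
\[
\sum_{j\ge0}2Le^{-p(R+j)^2+\zeta(j+1)}\lesssim e^\zeta\delta .
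\]
As $h\star\pi$ is odd and $\zeta\ge\bar a+1$ for large $n$, we conclude that
\[
\|e^{\bar a|x|}\,h\star\pi\|_{L^2(|x|>U-1)}\le\Lambda\delta(\|h\|+\delta).
\]
Recall that $w=1$ on $[-U,U]$. The identity $\kappa x=D-h\star\pi$ on $[U-1,U]$
gives $|\kappa|\le\|wD\|+\Lambda\delta(\|h\|+\delta)$. The same identity on
$[-U,U]$ then gives
\begin{equation}\label{eq:global}
\|h\star\pi\|_{(\bar a)}\le\Lambda\bigl(\|wD\|+\delta\|h\|+\delta^2\bigr).
\end{equation}

\emph{Step 3: conclusion.} We use the classical argument for Tikhonov
regularisation under a source condition \cite{EHN}. By Plancherel's theorem on
$\mathcal L_{\bar a}$ and Assumption \ref{as:source},
\[
|\langle W',h\rangle_{(\bar a)}|
\le\int_{\mathcal L_{\bar a}}\Bigl|\frac{\F(W')}{\F\pi}\Bigr|\,|\F\pi\,\F h|
\le L\|h\star\pi\|_{(\bar a)} .
\]
Together with \eqref{eq:basic}, \eqref{eq:global} and
$\|h\|\le\|h\|_{(\bar a)}$, this yields
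\[
\tfrac12\|wD\|^2+\delta^2\|h\|^2
\le2\eta^2+\Lambda\delta^2\bigl(\|wD\|+\delta\|h\|+\delta^2\bigr).
\]
Young's inequality absorbs the terms in $\|wD\|$ and $\|h\|$ on the right. What
remains is $\|h\|^2\lesssim\eta^2/\delta^2+\Lambda^2\delta^2$, and we take
expectations. \qed

\subsection{Proof of Theorem \ref{th:sharp}}
Assumption \ref{as:poly} gives $\|W'\star\pi\|_{H^{s+\beta}}\lesssim1$. Put
\[
\mathcal E=\delta+b^{-\beta}\|wD\| .
\]
By \eqref{eq:basic} with $\varrho=0$ and by \eqref{eq:eta}, we have
$\E\,\mathcal E^2\lesssim\delta^2$. It suffices to prove the deterministic
inequality $\|h\|\lesssim\mathcal E$. We use repeatedly that
\begin{equation}\label{eq:w}
b=e^{-pU^2/s},\qquad w(x)\ge e^{-cU(|x|-U)_+}\quad\text{for }|x|\le2U .
\end{equation}

\emph{Step 1: frequencies below $M$.} Let $a=2M+1$, $\ell=U^{2/3}$ and
$U_1=U+2\ell$. Write $\varepsilon$ for quantities of the form $e^{-cU^{4/3}}$.
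By \eqref{eq:w},
\[
\|D\|_{L^2(|x|\le U_1+1)}\le e^{cU^{5/3}}b^\beta\mathcal E
\le\varepsilon\mathcal E .
\]
Next split $\pi$ at $|y|=\ell$. Young's convolution inequality and
\eqref{eq:tails} give
\begin{align*}
\|e^{a|x|}h\star\pi\|_{L^2(|x|>U_1)}
&\lesssim\|e^{a|x|}h\|_{L^2(|x|>U+\ell)}
+\|e^{a|x|}h\|\int_{|y|>\ell}e^{a|y|}\pi(y)\,dy\\
&\lesssim e^{a(U+\ell)-2pU\ell}\,\delta+e^{aU-c\ell^2}(\|h\|+\delta)
\le\varepsilon(\|h\|+\delta).
\end{align*}
Both bounds apply on $[U_1,U_1+1]$, so
$|\kappa|\lesssim\varepsilon(\mathcal E+\|h\|)$. Writing $h\star\pi=D-\kappa x$ on
$[-U_1,U_1]$, we deduce
$\|e^{a|x|}h\star\pi\|\lesssim\varepsilon(\mathcal E+\|h\|)$. Lemma \ref{l:jensen}
below, with $\Omega=M$, and the Cauchy--Schwarz inequality now give
\begin{equation}\label{eq:low}
\sup_{|\xi|\le M}|\F h(\xi)|\lesssim\varepsilon(\mathcal E+\|h\|).
\end{equation}

\emph{Step 2: a local approximate inverse.} Fix an integer $k>\beta/2$. Let
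$\Delta_tg(x)=g(x)-\frac12g(x+t)-\frac12g(x-t)$, and consider the truncated
fractional derivative of Marchaud type
\[
\mathcal Dg=\int_b^1\Delta_t^kg\,\frac{dt}{t^{1+\beta}} .
\]
It annihilates linear functions, and its Fourier multiplier is
\[
\mathfrak m(\xi)=|\xi|^\beta\int_{b|\xi|}^{|\xi|}(1-\cos t)^k\frac{dt}{t^{1+\beta}} .
\]
Thus $0\le\mathfrak m(\xi)\lesssim|\xi|^\beta$ everywhere. For $2\le|\xi|\le1/b$
the range of integration contains $[1,2]$, so
$\mathfrak m(\xi)\gtrsim|\xi|^\beta$ there.

The operator $\Delta_t^k$ involves shifts by at most $kt$. Using \eqref{eq:w} and
splitting the integral at $t=1/U$, we obtain
\begin{equation}\label{eq:local}
\begin{split}
\|\mathcal D(h\star\pi)\|_{L^2(-U,U)}=\|\mathcal DD\|_{L^2(-U,U)}
&\lesssim\|wD\|\int_b^1e^{cUt}\frac{dt}{t^{1+\beta}}\\
&\lesssim\|wD\|\,(b^{-\beta}+U^\beta e^{cU})\lesssim\mathcal E .
\end{split}
\end{equation}

\emph{Step 3: coercivity.} This is the positivity argument familiar from Galerkin
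methods. The multiplier $\mathfrak m\,\F\pi$ is bounded, so
$\|\mathcal D(h\star\pi)\|\lesssim\|h\|$. Splitting the scalar product at $|x|=U$
and using \eqref{eq:local}, we get
\[
\Bigl|\int\mathfrak m\,\F\pi\,|\F h|^2\Bigr|
=|\langle\mathcal D(h\star\pi),h\rangle|
\lesssim\mathcal E\|h\|+\|h\|\,\|h\|_{L^2(|x|>U)}\lesssim\mathcal E\|h\| .
\]
The function $\F\pi$ is real, even, continuous and nonzero on $\{|\xi|\ge M\}$.
Hence $\mathfrak m\,\F\pi$ has one sign on this set. Its modulus is bounded below
for $M\le|\xi|\le1/b$. Therefore
\[
\int_{M\le|\xi|\le1/b}|\F h|^2\lesssim\mathcal E\|h\|+\int_{|\xi|\le M}|\F h|^2 .
\]
The frequencies above $1/b$ contribute at most $4L^2b^{2s}=4L^2\delta^2$ to
$\|h\|^2$. With \eqref{eq:low} we arrive at
\[
\|h\|^2\lesssim\mathcal E\|h\|+\delta^2+\varepsilon^2(\mathcal E+\|h\|)^2 .
\]
Since $\varepsilon\to0$, this implies $\|h\|\lesssim\mathcal E$. \qed

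\subsection{Proof of Theorem \ref{th:lower}}\label{s:pflower}
We need the following lemma, proved in Section \ref{s:tech}. The corresponding
bound in \cite{BPP,A} has $u'$ in place of $u$, and so loses one derivative.

\begin{lemma}\label{l:perturb}
Let $W_0$ and $W_1$ satisfy Assumption \ref{as:model} with the same $V$, and let
$\|W_1''\|_\infty\le C_V-\lambda$. Put $u=W_1-W_0$. The invariant densities satisfy
\[
\|\pi_1/\pi_0-1\|_{L^2(\pi_0)}\lesssim\|u\star\pi_0\|_{L^2(\pi_0)},\qquad
\|\pi_1/\pi_0-1\|_\infty\lesssim\|u\|_\infty .
\]
\end{lemma}

Fix a smooth $W_0$ with bounded derivatives of all orders and
$\|W_0''\|_\infty<C_V-\lambda$, which satisfies the conditions on $W$ in
Assumption \ref{as:model} with a constant smaller than $L$. For the theorem,
$W_0=0$ suffices. Constants may now depend on $W_0$. Let $U,b$ and
$\delta=\delta_n$ be given by \eqref{eq:U} and \eqref{eq:tune2} at
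$\alpha_0=\alpha$. The condition on $T$ ensures $N/2\le n\le N$.

\emph{The hypotheses.} Fix an even integer $k\ge\beta+s\tC/(2p)$ and a nonzero
$\chi\in C_c^\infty(0,1)$. Let $Q=\lfloor1/(Ub)\rfloor$, which tends to infinity.
For $\omega\in\{0,1\}^Q$ and a small constant $\epsilon>0$, put
\[
\Phi_\omega(x)=\epsilon\,\delta\,b^{k+1}\sqrt U\sum_{j=1}^Q\omega_j\,
\chi\Bigl(\frac{|x|-U}b+j\Bigr),\qquad
u_\omega=\Phi_\omega^{(k)},\qquad W_\omega=W_0+u_\omega .
\]
These functions are even. The summands have disjoint supports inside
$\{U-1/U\le|x|\le U\}$. For each fixed $j\ge0$,
\begin{equation}\label{eq:Phi}
\|\Phi_\omega^{(j)}\|\lesssim\epsilon\delta b^{k+1-j},\qquad
\|\Phi_\omega^{(j)}\|_\infty\lesssim\epsilon\delta b^{k+1-j}\sqrt U .
\end{equation}
By interpolation, $\|u_\omega'\|_{H^s}\lesssim\epsilon\delta b^{-s}=\epsilon$. Also
\[
\|u'_\omega\|_{L^2(|x|>r)}\lesssim\epsilon\delta1_{\{r\le U\}}\le\epsilon e^{-pr^2}.
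\]
Since $s>1$, the functions $u_\omega,u_\omega',u_\omega''$ tend to zero uniformly.
For small $\epsilon$ and large $N$, every $W_\omega$ therefore satisfies
Assumption \ref{as:model} and $\|W_\omega''\|_\infty\le C_V-\lambda$.

The Varshamov--Gilbert bound \cite[Lemma 2.9]{Tsy} gives a set
$\mathcal S\subset\{0,1\}^Q$ of at least $2^{Q/8}$ words, any two of which differ
in at least $Q/8$ places. Distinct $\omega,\omega'\in\mathcal S$ satisfy
\begin{equation}\label{eq:sep}
\|W'_\omega-W'_{\omega'}\|^2\gtrsim\epsilon^2\delta^2\,UbQ\gtrsim\epsilon^2\delta^2 .
\end{equation}

\emph{The invariant densities.} Off the origin $\pi_0$ is smooth, with bounded and
integrable derivatives of every order. Let $c_j$ be the jump of $\pi_0^{(j-1)}$ at
$0$. It vanishes for $j<\beta$, because $\pi_0\in C^J(\R)$. Integrating by parts on
the two half-lines gives
\begin{equation}\label{eq:parts}
\Phi_\omega^{(k)}\star\pi_0
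=\sum_{j=\beta}^kc_j\Phi_\omega^{(k-j)}+\Phi_\omega\star\pi_0^{(k)},
\end{equation}
where $\pi_0^{(k)}$ is the classical derivative off the origin. On the support of
$\Phi_\omega$ we have $\pi_0\asymp e^{-2V(U)}$. The choice of $k$ ensures
$b^{k-\beta}\le e^{-\tC U^2/2}\le e^{-V(U)}$. Hence, by \eqref{eq:Phi},
\[
\|u_\omega\star\pi_0\|_{L^2(\pi_0)}
\lesssim\epsilon\delta\bigl(b^{\beta+1}e^{-V(U)}+b^{k+1}\bigr)
\lesssim\epsilon\delta b^{\beta+1}e^{-V(U)} .
\]
Lemma \ref{l:perturb} and \eqref{eq:U} now give
\[
N\|\pi_\omega/\pi_0-1\|^2_{L^2(\pi_0)}
\lesssim\frac{\epsilon^2}{b\sqrt{\log n}}\lesssim\epsilon^2Q .
\]

\emph{The laws of the observations.} Let $P_\omega$ be the law of the data under
$W_\omega$. Recall the entropy inequality
\begin{equation}\label{eq:DV}
\int F\,dP\le\KL(P\,|\,P')+\log\int e^F\,dP' .
\end{equation}
Apply it with $F=\sum_i\log(\pi_\omega/\pi_0)(x_i)$ and
$P'=\Pi_\omega^{\otimes N}$. Together with Proposition \ref{pr:entropy}, it gives
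\begin{align*}
\KL(P_\omega\,|\,\Pi_0^{\otimes N})
&=\KL(P_\omega\,|\,\Pi_\omega^{\otimes N})+\int F\,dP_\omega\\
&\le2\KL(P_\omega\,|\,\Pi_\omega^{\otimes N})+N\log\int\frac{\pi_\omega^2}{\pi_0}
\lesssim1+\epsilon^2Q .
\end{align*}
This also holds for independent data, where $P_\omega=\Pi_\omega^{\otimes N}$. For
small $\epsilon$ and large $N$ the bound is at most $\frac14\log|\mathcal S|$. By
Fano's inequality, every test between the $P_\omega$, $\omega\in\mathcal S$, has
maximal error probability at least $3/4-\log2/\log|\mathcal S|\ge1/2$. In view of
\eqref{eq:sep}, the theorem follows. \qed

\medskip
It remains to justify the claim in Remark \ref{r:class}. Lemma \ref{l:perturb}
gives $\|\pi_\omega/\pi_0-1\|_\infty\to0$. Combined with the expansion
\eqref{eq:expansion} below, this shows that
$\sup_\xi(1+|\xi|)^\beta|\F\pi_\omega-\F\pi_0|\to0$, uniformly in $\omega$. The
two-sided bound on $\F\pi$ therefore passes from $W_0$ to $W_\omega$. So do the
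other inequalities defining $\mathcal A_{r,p,J}$, for small $\epsilon$, by the
estimates following \eqref{eq:Phi} with $s=\beta$.

\section{On the Fourier transforms}\label{s:fourier}

In \cite[Section 5]{A}, lower bounds on $\F\pi$ are derived from the Hadamard
factorisation, under conditions on the zeros. We avoid such conditions by using
that the transform of the error is entire as well. The argument is the classical
one for a quotient of entire functions; see \cite{Lev}.

\begin{lemma}\label{l:jensen}
Under Assumption \ref{as:model}, for $h\in2\K_s$ and $\Omega\ge1$,
\[
\sup_{|\xi|\le\Omega}|\F h(\xi)|\le e^{c\Omega^2}\int e^{2\Omega|x|}|h\star\pi(x)|\,dx .
\]
\end{lemma}

\begin{proof}
Assume $h\ne0$ and call the integral $I$. The functions $\F h$ and $\F\pi$ are
entire. On the circle $|z|=2\Omega$ we have $|\F h\,\F\pi|\le I$ and
$\log^+|\F\pi|\le c\Omega^2$. Since $\F\pi(0)=1$, Jensen's formula shows that the
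mean of $\log^-|\F\pi|$ over this circle is also at most $c\Omega^2$. The function
$\log|\F h|$ is subharmonic, and is bounded on the circle by
$\log I+\log^-|\F\pi|$. The normalised Poisson kernel of a point $|\xi|\le\Omega$
is at most $3$. Hence $\log|\F h(\xi)|\le\log I+3c\Omega^2$.
\end{proof}

The next result is the computation of \cite[Example 2]{A}, with uniform constants
and without additional smoothness of $W$.

\begin{proposition}\label{pr:kink}
Assumptions \ref{as:model} and \ref{as:kink} imply Assumption \ref{as:poly}, with
$\beta=J+2$ and with $M$ independent of $(\alpha,W)$.
\end{proposition}

\begin{proof}
The convolution of a bounded and an integrable function is bounded and
continuous. Moreover $(W\star\pi)^{(j)}=W''\star\pi^{(j-2)}$ whenever $\pi$ has
integrable weak derivatives up to order $j-2$. We alternate this fact with
differentiation of \eqref{eq:pi}. Since $V\in C^J$ and $V^{(J)}$ is Lipschitz, the
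induction provides such weak derivatives up to order $J+1$. Thus
$W\star\pi\in C^{J+3}$ with uniformly bounded derivatives, and
\[
|\pi^{(j)}(x)|\lesssim(1+|x|)^j\pi(x),\qquad x\ne0,\quad j\le J+3 .
\]
The first derivative of $\pi$ that jumps is $\pi^{(J+1)}$. Integrating by parts
$\beta+1$ times, as in \eqref{eq:parts}, we find
\begin{equation}\label{eq:expansion}
(-i\xi)^\beta\F\pi(\xi)
=-2\pi(0)\bigl(\tV^{(J+1)}(0+)-\tV^{(J+1)}(0-)\bigr)+O(1/|\xi|),
\end{equation}
with a uniform remainder. Finally, $\pi(0)\asymp1$.
\end{proof}

Lemma \ref{l:jensen} also shows that Gaussian decay of $\F(W')$, with any
constant, is enough for a polynomial rate. This covers $\tV=0$. In
\cite[Assumptions 3 and 4]{A} the constant must be large, and the zeros of $\F\pi$
must be sparse and avoid the real line.

\begin{proposition}
Let $p'>0$. In Assumption \ref{as:model} and in Step 4, replace $\K_s$ by
$\{f\in\K_1:\|e^{p'\xi^2}\F f\|\le L\}$. Use \eqref{eq:tune1} with $m=2$, but with
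$\varrho=0$. Then $\E\|W'_{N,T}-W'\|^2\lesssim n^{-c}$ for some $c>0$.
\end{proposition}

\begin{proof}
The reductions of Section \ref{s:red} apply, and
$\|W'\star\pi\|_{H^4}\lesssim1$. So $\E\|wD\|^2\lesssim\delta^4$. Put
$g=h\star\pi$. The proof of \eqref{eq:global} did not use Assumption
\ref{as:source}, and with $\bar a=0$ it gives $\E\|g\|\lesssim\delta^{1/2}$.
Splitting the convolution at $|y|=|x|/2$ shows that $|g(x)|\lesssim e^{-cx^2}$.
By H\"older's inequality,
\[
\int e^{2\Omega|x|}|g|\le\|g\|^{1/2}\Bigl(\int|g|^{2/3}e^{8\Omega|x|/3}\Bigr)^{3/4}
\lesssim e^{c\Omega^2}\|g\|^{1/2}.
\]
Lemma \ref{l:jensen} now yields
$\E\|h\|^2\lesssim e^{c\Omega^2}\delta^{1/2}+e^{-2p'\Omega^2}$. Take for
$\Omega^2$ a small multiple of $\log n$.
\end{proof}

\section{Proofs of technical results}\label{s:tech}

\subsection{Proof of Proposition \ref{pr:entropy}}
On $\R^N$ define
\[
\mathcal H(x)=\sum_iV(x_i)+\frac1{4N}\sum_{i,j}W(x_i-x_j),\qquad
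\mathcal H_0(x)=-\frac12\sum_i\log\pi(x_i).
\]
Then \eqref{eq:model} reads $dX=-\nabla\mathcal H(X)\,dt+dB$. Since
$\sum_{i,j}(v_i-v_j)^2\le2N|v|^2$ and $\inf W''\le0$, we have
$\nabla^2\mathcal H\ge\lambda$. Both gradients are Lipschitz, uniformly in $N$.

Let $dY=-\nabla\mathcal H_0(Y)\,dt+dB$, where $Y_0\sim\Pi^{\otimes N}$ is
independent of $(X_0,B)$. Then $Y_t\sim\Pi^{\otimes N}$ for all $t$. The vector
$\mathcal R=\nabla\mathcal H-\nabla\mathcal H_0$ has coordinates
\[
\mathcal R_i(y)=\frac1{2N}\sum_j\bigl(W'(y_i-y_j)-W'\star\pi(y_i)\bigr).
\]
The summands are orthogonal under $\Pi^{\otimes N}$, so
$\E|\mathcal R(Y_t)|^2\le L^2/4$. The difference $\Gamma=X-Y$ solves
\[
\dot\Gamma=-\bigl(\nabla\mathcal H(X)-\nabla\mathcal H(Y)\bigr)-\mathcal R(Y).
\]
Hence
$|\Gamma_t|\le e^{-\lambda t}|\Gamma_0|+\int_0^te^{-\lambda(t-t')}|\mathcal R(Y_{t'})|\,dt'$,
and therefore
\begin{equation}\label{eq:coupling}
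\E|\Gamma_t|^2\lesssim1+Ne^{-2\lambda t}.
\end{equation}
The empirical measures of $X_T$ and $Y_T$ are at $d_1$-distance at most
$N^{-1/2}|\Gamma_T|$. By Minkowski's inequality, the root mean square distance of
the latter from $\Pi$ is at most
$N^{-1/2}\int\sqrt{F_\pi(1-F_\pi)}\lesssim N^{-1/2}$, where $F_\pi$ is the
distribution function of $\Pi$. This proves the first bound.

For the second, let $\tau(t)=(t-T+1)_+$ and $\Xi=Y+\tau\Gamma$ on $[0,T]$. Then
$\Xi_0=Y_0$, $\Xi_T=X_T$ and
\[
d\Xi=-\nabla\mathcal H_0(\Xi)\,dt+dB+v\,dt,\qquad
v=\nabla\mathcal H_0(\Xi)-\nabla\mathcal H_0(Y)+\tau'\Gamma+\tau\dot\Gamma .
\]
The adapted process $v$ vanishes before time $T-1$, and
$|v|\lesssim|\Gamma|+|\mathcal R(Y)|$. F\"ollmer's inequality (see \cite{Leh})
states that the law of $B+\int_0^\cdot v\,dt$ has entropy at most
$\frac12\E\int|v|^2dt$ relative to Wiener measure. We apply it conditionally on
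$(X_0,Y_0)$. The variables $\Xi_T$ and $Y_T$ are the images of
$(Y_0,B+\int_0^\cdot v\,dt)$ and $(Y_0,B)$ under the same solution map. Relative
entropy decreases under maps and is jointly convex. So, by \eqref{eq:coupling},
\[
\KL(P_{N,T}\,|\,\Pi^{\otimes N})\le\frac12\int_{T-1}^T\E|v_t|^2dt
\lesssim1+Ne^{-2\lambda T}=N/n .
\]
This completes the proof. \qed

\subsection{Proof of Lemma \ref{l:var}}
Assume $\phi\ne0$. Let $S=\Pi_{N,T}(\phi)-\Pi(\phi)$ and
$v=\Pi(\phi^2)+\|\phi\|_\infty$. Under $\Pi^{\otimes N}$, Bernstein's inequality
bounds the probability of $\{|S|>t\}$ by $2e^{-Nt^2/(2v)}$ for $0\le t\le1$. Thus
$F=N(1\wedge S^2)/(4v)$ exceeds any $y>0$ with probability at most $2e^{-2y}$, and
$\int e^Fd\Pi^{\otimes N}\le3$. By \eqref{eq:DV} and Proposition \ref{pr:entropy},
$\int F\,dP_{N,T}\lesssim N/n$, which is the claim. \qed

\subsection{Proof of Lemma \ref{l:perturb}}
Let $\rho$ be a probability density proportional to $\pi_0e^{-\psi}$, with
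$\|\psi\|_\infty\lesssim1$. From $|e^{-\psi}-1|\lesssim|\psi|$ we get
\begin{equation}\label{eq:tilt}
|\rho/\pi_0-1|\lesssim|\psi|+\|\psi\|_{L^2(\pi_0)} .
\end{equation}
Let $d=d_1(\pi_1,\pi_0)$ and $g=W_1\star(\pi_1-\pi_0)$. By Kantorovich duality,
$\|g\|_\infty\le Ld$ and $\|g'\|_\infty\le(C_V-\lambda)d$.

For $t\in[0,1]$ let $\rho_t$ be the density proportional to
$\exp(-2V-W_1\star\pi_0-tg)$. Then $\rho_1=\pi_1$ and
$(-\log\rho_t)''\ge2C_V-\|W_1''\|_\infty\ge C_V$. The Brascamp--Lieb inequality
\cite{BL} gives $\operatorname{Var}_{\rho_t}(\phi)\le\|\phi'\|_\infty^2/C_V$. So
every $1$-Lipschitz $\phi$ satisfies
\[
\Bigl|\frac d{dt}\int\phi\,\rho_t\Bigr|=|\operatorname{Cov}_{\rho_t}(\phi,g)|
\le(1-\lambda/C_V)\,d .
\]
It follows that $d\le(1-\lambda/C_V)d+d_1(\rho_0,\pi_0)$. The density $\rho_0$ is
proportional to $\pi_0e^{-u\star\pi_0}$, so \eqref{eq:tilt} gives
\[
d\lesssim d_1(\rho_0,\pi_0)\le\int|x|\,|\rho_0-\pi_0|
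\lesssim\|u\star\pi_0\|_{L^2(\pi_0)} .
\]
Finally, $\pi_1$ is proportional to $\pi_0e^{-u\star\pi_0-g}$. A second
application of \eqref{eq:tilt} proves both bounds. \qed

\end{document}
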